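\documentclass[twoside,a4paper,reqno,11pt]{amsart}
\usepackage[top=28mm,right=28mm,bottom=28mm,left=28mm]{geometry}
\usepackage{microtype}
\usepackage{amsfonts, amsmath, amssymb, hyperref}

\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\normeq}{\trianglelefteq}
\newcommand{\vs}{\vspace{3mm}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{remk}{Remark}

\begin{document}

\title[On the index and derived length of soluble subgroups]{On the index and derived length of soluble subgroups of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be a finite group with a soluble subgroup $H$ of index $n$ and derived length $d$. By a theorem of Babai, Goodman and Pyber, $G$ has a soluble normal subgroup whose index is at most a fixed power of $n$. We show that the derived length of this subgroup can be controlled at no cost in the index: $G$ has a characteristic subgroup of derived length at most $2d+\lceil \sqrt{8d}\,\rceil$ and index at most $n^{\beta}$, where $\beta = 3.814\ldots$ is the optimal exponent for the soluble radical. If $H$ is subnormal, then there is a characteristic subgroup of derived length at most $2d-1$ and index at most $n^2$, which extends the Chermak--Delgado bound to every derived length. Examples show that the coefficient $2$ of $d$ cannot be reduced below $8/7$, whatever exponent is allowed. The proof uses a convexity argument for filtrations by normal subgroups.
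\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $G$ be a finite group with soluble radical $R(G)$ and let $H$ be a soluble subgroup of index $n$. Babai, Goodman and Pyber \cite[Theorem 2.13]{BGP} proved that $|G:R(G)|$ is at most a fixed power of $n$, and they conjectured that $n^7$ suffices. This problem has motivated a good deal of work on bases for permutation groups, because $|G| \leqs n^k$ whenever $k$ conjugates of $H$ intersect trivially. Vdovin \cite[Problem 17.41(b)]{Kou} conjectured that five conjugates are enough when $R(G)=1$. His conjecture was verified by Burness for maximal subgroups \cite{B21} and for sporadic groups \cite{B23}, where three conjugates suffice, and by Baykalov for alternating groups and several families of classical groups \cite{Bay1,Bay2}. A complete proof has just been given by Yang, Yang and Zhong \cite{YYZ}. The best exponent in the index bound has also been found: Zheng \cite[Theorem A]{Zheng} shows that
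\begin{equation}\label{e:bgp}
|G:R(G)| \leqs n^{\beta}, \qquad \beta = 1+\log_9(168 \cdot 24^{1/3}) = 3.814\ldots,
\end{equation}
and that no smaller exponent works for all $G$ and $H$.

These results do not describe the normal subgroup they produce. The radical can have arbitrarily large derived length when $H$ is abelian, whereas the core of $H$ inherits the structure of $H$ but can have exponentially large index. For instance, the base group of $C_2 \wr C_m$ has a core-free subgroup of index $2$. So it is natural to ask for a normal subgroup which is both large and similar to $H$ (compare \cite[Question 1.1]{Bay2}).

For abelian subgroups there is a classical answer, due to Chermak and Delgado \cite{CD} (see \cite[Theorem 1.41]{Isaacs}): $G$ has a characteristic abelian subgroup of index at most $n^2$. If $H$ has derived length $d$, then a theorem of Khukhro and Makarenko \cite{KhM} provides a characteristic subgroup $N$ of derived length at most $d$ whose index is bounded in terms of $n$ and $d$. The explicit estimate of Klyachko and Melnikova \cite{KlM} for normal $H$ is
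\[
\log_2|G:N| \leqs \varphi^{2^d-1}(\log_2 n),
\]
where $\varphi^k$ is the $k$-th iterate of $\varphi(x) = x(x+1)$. This is far from polynomial in $n$, and it deteriorates very quickly with $d$.

In this paper we show that if the derived length is allowed to roughly double, then the dependence on $d$ disappears altogether. We even recover the optimal exponent in \eqref{e:bgp}.

\begin{theorem}\label{t:main1}
Let $G$ be a finite group and let $H$ be a soluble subgroup of index $n$ and derived length $d \geqs 1$.
\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[{\rm (i)}] $G$ has a characteristic subgroup of index at most $n^{\beta}$ and derived length at most $2d+\lceil \sqrt{8d}\,\rceil$.
\item[{\rm (ii)}] $G$ has a characteristic subgroup of index at most $n^{13/2}$ and derived length at most $2d-1$.
\item[{\rm (iii)}] If $H$ is subnormal, then $G$ has a characteristic subgroup of index at most $n^{2}$ and derived length at most $2d-1$.
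\end{itemize}
\end{theorem}

We deduce Theorem \ref{t:main1} from a result on commutator laws. An \emph{outer commutator word} of \emph{weight} $t$ is obtained by bracketing $t$ distinct variables into a single commutator. Examples are the lower central word $\gamma_t = [x_1, \ldots, x_t]$ and the derived word $\delta_D$ of weight $2^D$, where $\delta_0$ is a variable and $\delta_{D+1}$ is the commutator of two copies of $\delta_D$ in disjoint sets of variables. Deleting some, but not all, of the variables gives another outer commutator word. For example, if we delete $x_2$ from $[[x_1,x_2],[x_3,x_4]]$, then we get $[x_1,[x_3,x_4]]$. For $1 \leqs r \leqs t$, we say that a word $w$ of weight $t$ is an \emph{$r$-fold law} in $H$ if every word obtained from $w$ by deleting fewer than $r$ variables is a law in $H$. Thus a $1$-fold law is just a law. Set
\[
\kappa = 1+\log_9(48 \cdot 24^{1/3}) = 3.243\ldots
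\]

\begin{theorem}\label{t:main2}
Let $G$ be a finite group, let $H$ be a soluble subgroup of index $n$ and let $w$ be an outer commutator word of weight $t$ which is an $r$-fold law in $H$. Then $w$ is a law in a characteristic subgroup of $G$ of index at most $n^{\lambda}$, where
\[
\lambda = \left\{ \begin{array}{ll}
t/r & \mbox{if $H$ is subnormal} \\
\kappa t/r & \mbox{if $G$ is soluble} \\
\max\{\beta, \kappa t/r\} & \mbox{in general.}
\end{array}\right.
\]
\end{theorem}

\begin{remk}\label{r:1}
We make a few observations on these statements.
\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[{\rm (a)}] The exponent in Theorem \ref{t:main1}(i) is best possible, since every soluble normal subgroup is contained in $R(G)$. Part (iii) applies to every subgroup of a nilpotent group, and for $d=1$ it gives the Chermak--Delgado bound.
\item[{\rm (b)}] If $H$ has derived length $d \geqs 1$ and $D \geqs d$, then Theorem \ref{t:main2} applies to $w = \delta_D$ with
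\[
\frac{r}{t} = 2^{-D}\sum_{i=d}^{D}\binom{D}{i}
\]
(see Lemma \ref{l:delta}). The ratio $t/r$ falls from $2^d$ at $D=d$ to $2$ at $D=2d-1$, and it tends to $1$ as $D$ grows.
\item[{\rm (c)}] Suppose $H$ is nilpotent of class $c \geqs 1$. Every outer commutator word of weight greater than $c$ is a law in $H$, so $\gamma_t$ is a $(t-c)$-fold law for all $t>c$. Taking $t=2c$, we obtain a characteristic subgroup of class at most $2c-1$ and index at most $n^{13/2}$, or at most $n^2$ if $H$ is subnormal.
\item[{\rm (d)}] The Classification of Finite Simple Groups enters only through \eqref{e:bgp}, which is not needed if $H$ is subnormal or $G$ is soluble. Any other exponent $\beta'$ for the radical can be used instead, giving $\lambda = \max\{\beta',\kappa t/r\}$. In particular, Theorem \ref{t:main1}(ii) also follows with \cite{YYZ} in place of \cite{Zheng}, and the original theorem in \cite{BGP} gives it with an unspecified absolute exponent.
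\end{itemize}
\end{remk}

One might hope to keep an absolute exponent while increasing the derived length only by an additive constant. Our final result rules this out, and it also shows that the exponent $t/r$ is sharp.

\begin{theorem}\label{t:main3}
\mbox{ }
\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[{\rm (i)}] Let $w$ be an outer commutator word of weight $t$, let $1 \leqs r \leqs t/2$ and let $\lambda<t/r$. There is a finite group $G$ with a subnormal subgroup $H$ of class at most $t-r$ such that $w$ is not a law in any normal subgroup of index at most $|G:H|^{\lambda}$.
\item[{\rm (ii)}] Let $j \geqs 1$ and put $\lambda = 1.07^j$. There is a finite group $G$ with a subnormal subgroup $H$ such that $H^{(7j+1)}=1$, but $N^{(8j)} \ne 1$ for every normal subgroup $N$ of index at most $|G:H|^{\lambda}$.
\end{itemize}
\end{theorem}

\begin{remk}\label{r:2}
In (i), $w$ is an $r$-fold law in $H$. Taking $w = \delta_d$ and $r=1$, we see that an exponent of at least $2^d$ is needed if the derived length is not allowed to increase. By (ii), no absolute exponent can guarantee derived length $\alpha d+O(1)$ with $\alpha<8/7$. We have not determined the best coefficient, which lies between $8/7$ and $2$.
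\end{remk}

The idea of the proof is to replace $H$ by a \emph{weight}, which is a filtration by normal subgroups indexed by $[0,1]$. The laws of $H$ become linear inequalities on weights, and they survive when two weights are averaged. Averaging causes no loss of size, so we can make a weight invariant under automorphisms at every step of a subnormal series, and only pass back to a single subgroup at the very end. This is done in Section \ref{s:proof1}. In Section \ref{s:proof2} we remove the subnormality assumption and prove Theorem \ref{t:main1}, and the examples for Theorem \ref{t:main3} are constructed in Section \ref{s:proof3}.

Obtaining an invariant filtration from strict convexity is an idea of Kempf \cite{Kempf}, and the averaging operation belongs to the known geometry of filtrations of a modular lattice (see Cornut \cite{Cornut}). Our linear inequalities are modelled on Derksen's $G$-stable rank of a tensor \cite{Derksen}. We prove everything that we need from this circle of ideas.

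\vs

Our notation is standard. We write $X^{(k)}$ for the $k$-th term of the derived series of a group or Lie algebra $X$, with $X^{(0)}=X$, and $\Phi(P)$ for the Frattini subgroup of $P$. Groups are finite, except in Remark \ref{r:inf}.

\section{Proof of Theorem \ref{t:main2}, $H$ subnormal}\label{s:proof1}

\subsection{Preliminaries}\label{ss:prel}

Let $w = w(x_1, \ldots, x_t)$ be an outer commutator word. For a nonempty subset $I$ of $\{1, \ldots, t\}$, let $w_I$ be the word obtained by deleting the variables $x_i$ with $i \not\in I$. Formally, if $w = [u,v]$, then $w_I$ is $[u_I,v_I]$, $u_I$ or $v_I$, according to whether $I$ contains variables of both $u$ and $v$, only of $u$, or only of $v$. Given normal subgroups $N_1, \ldots, N_t$ of a group $X$, we write $w(N_1, \ldots, N_t)$ for the subgroup generated by the values $w(y_1, \ldots, y_t)$ with $y_i \in N_i$, and we set $w(X) = w(X, \ldots, X)$.

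\begin{lem}\label{l:words}
Let $N_1, \ldots, N_t$ be normal subgroups of $X$.
\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[{\rm (i)}] The subgroup $w(N_1, \ldots, N_t)$ is normal. If $w=[u,v]$, then it is the commutator of the corresponding subgroups for $u$ and $v$.
\item[{\rm (ii)}] In each argument, $w(N_1, \ldots, N_t)$ distributes over products of normal subgroups.
\item[{\rm (iii)}] We have $w(N_1, \ldots, N_t) \leqs w_I(N_i : i \in I)$ for every nonempty $I$.
\end{itemize}
\end{lem}

\begin{proof}
Parts (i) and (ii) are standard (see \cite{KlM}). Part (iii) follows from (i) by induction on $t$, since $[A,B] \leqs A \cap B$ for normal subgroups $A$ and $B$.
\end{proof}

For the rest of this section, fix the group $H$. Let $m(w)$ be the largest size of a set $I$ such that $w_I$ is not a law in $H$, with $m(w)=0$ if there is no such set. Then $w$ is an $r$-fold law in $H$ if and only if $m(w) \leqs t-r$. Since $(w_I)_J = w_J$ for $J \subseteq I$, we have
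\begin{equation}\label{e:mono}
m(w_I) \leqs m(w).
\end{equation}

\subsection{Weights}\label{ss:weights}

A \emph{weight} on a finite group $X$ is a function $f : X \to [0,1]$ such that
\[
F_a = \{ x \in X \,:\, f(x) \geqs a\}
\]
is a normal subgroup of $X$ for all $a \in [0,1]$. Equivalently, $f$ is a class function with $f(1)=1$ and $f(xy^{-1}) \geqs \min\{f(x),f(y)\}$ for all $x,y \in X$. Set
\[
\mu(f) = \int_0^1 \log|F_a|\,da, \qquad q(f) = \int_0^1 2a\log|F_a|\,da.
\]
The weights form a compact subset of $[0,1]^X$, on which $\mu$ and $q$ are continuous. Indeed, if a sequence of weights converges to $f$ and $a$ is not a value of $f$, then the subgroups at level $a$ are eventually equal to $F_a$, so dominated convergence applies.

Let $f$ and $f'$ be weights on $X$, with level subgroups $F_a$ and $F_b'$. For $c \in [0,1]$, define the normal subgroup
\begin{equation}\label{e:mid}
M_c = \la x \in X \,:\, f(x)+f'(x) \geqs 2c \ra = \prod_{a+b \geqs 2c} (F_a \cap F_b'),
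\end{equation}
where $a,b \in [0,1]$. Since $f+f'$ takes finitely many values, each $x \in X$ lies in $M_c$ for a largest $c$, which we denote by $(f*f')(x)$. Then $f*f'$ is a weight with level subgroups $M_c$.

\begin{lem}\label{l:mid}
We have
\[
\mu(f*f') = \frac{\mu(f)+\mu(f')}{2}, \qquad q(f*f') \leqs \frac{q(f)+q(f')}{2},
\]
and the inequality is strict unless $f=f'$.
\end{lem}

\begin{proof}
Let $a_1 > \cdots > a_k$ and $b_1 > \cdots > b_l$ be the values of $f$ and $f'$. Put $A_i = F_{a_i}$, $B_j = F'_{b_j}$ and $A_0=B_0=1$, so that $A_k=B_l=X$. For $i,j \geqs 1$ define
\[
\nu_{ij} = \log |A_i \cap B_j : (A_{i-1} \cap B_j)(A_i \cap B_{j-1})| \geqs 0.
\]
The two factors in the product meet in $A_{i-1} \cap B_{j-1}$, so the sum of the $\nu_{ij}$ over $i \leqs i_0$ and $j \leqs j_0$ telescopes to $\log|A_{i_0} \cap B_{j_0}|$. Hence for all $a,b \in [0,1]$,
\begin{equation}\label{e:nu}
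\log|F_a \cap F_b'| = \sum_{a_i \geqs a,\; b_j \geqs b} \nu_{ij}.
\end{equation}
Taking $b=0$ and integrating, we get $\mu(f) = \sum \nu_{ij}a_i$ and $q(f) = \sum \nu_{ij}a_i^2$, and similarly for $f'$.

Now fix $c \in [0,1]$ and let $j(i)$ be the number of indices $j$ with $a_i+b_j \geqs 2c$. Then $j(i)$ is non-increasing in $i$, and $M_c$ is the product of the subgroups $A_i \cap B_{j(i)}$ for $1 \leqs i \leqs k$. Let $P_i$ be the product of the first $i$ of them, with $P_0=1$. We have
\[
A_{i-1} \cap B_{j(i)} \leqs P_{i-1} \leqs A_{i-1},
\]
so $P_{i-1} \cap (A_i \cap B_{j(i)}) = A_{i-1} \cap B_{j(i)}$ and thus $\log|P_i:P_{i-1}| = \sum_{j \leqs j(i)}\nu_{ij}$. Therefore
\[
\log|M_c| = \sum_{a_i+b_j \geqs 2c}\nu_{ij}.
\]
Integrating gives the formula for $\mu(f*f')$, together with
\[
q(f*f') = \sum_{i,j}\nu_{ij}\left(\frac{a_i+b_j}{2}\right)^2 = \frac{q(f)+q(f')}{2} - \frac{1}{4}\sum_{i,j}\nu_{ij}(a_i-b_j)^2.
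\]
If the last sum is zero, then $\nu_{ij}=0$ whenever $a_i \ne b_j$. In this case \eqref{e:nu} gives $|F_a| = |F_a \cap F_a'| = |F_a'|$ for all $a$, so $f=f'$.
\end{proof}

Call a weight $f$ on $X$ \emph{admissible} if, for every outer commutator word $w$ of any weight $t$ and all $y_1, \ldots, y_t \in X$,
\begin{equation}\label{e:adm}
w(y_1, \ldots, y_t) \ne 1 \;\; \Longrightarrow \;\; \sum_{i=1}^t f(y_i) \leqs m(w).
\end{equation}
Equivalently, $w(F_{a_1}, \ldots, F_{a_t})=1$ whenever $a_1, \ldots, a_t \in [0,1]$ and $\sum a_i > m(w)$. Here $m(w)$ always refers to the fixed group $H$.

\begin{lem}\label{l:inv}
If $f$ is an admissible weight on $X$, then there is an ${\rm Aut}(X)$-invariant admissible weight $f^*$ on $X$ with $\mu(f^*) \geqs \mu(f)$.
\end{lem}

\begin{proof}
First we show that if $f_1$ and $f_2$ are admissible, then so is $f_1*f_2$. Write $F_a$, $F_b'$ and $M_c$ for the level subgroups of these three weights, and suppose $\sum c_i > m(w)$. By \eqref{e:mid} and Lemma \ref{l:words}(ii), $w(M_{c_1}, \ldots, M_{c_t})$ is a product of subgroups of the form
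\[
w(F_{a_1} \cap F'_{b_1}, \ldots, F_{a_t} \cap F'_{b_t}), \qquad a_i+b_i \geqs 2c_i.
\]
In each case $\sum a_i>m(w)$ or $\sum b_i>m(w)$, so all of these subgroups are trivial, as required.

Let $\mathcal{A}$ be the set of admissible weights $f'$ on $X$ with $\mu(f') \geqs \mu(f)$. It is nonempty, and it is compact because the conditions \eqref{e:adm} are closed. By the previous paragraph and Lemma \ref{l:mid}, it is closed under $*$. The same lemma now shows that $q$ attains its minimum on $\mathcal{A}$ at a unique point $f^*$. Since ${\rm Aut}(X)$ preserves both $\mathcal{A}$ and $q$, it fixes $f^*$.
\end{proof}

\begin{lem}\label{l:ext}
Let $X \normeq Y$ and let $f$ be an ${\rm Aut}(X)$-invariant admissible weight on $X$. Extend $f$ to a function $\tilde{f}$ on $Y$ which vanishes on $Y \setminus X$. Then $\tilde{f}$ is an admissible weight on $Y$ and $\mu(\tilde{f}) = \mu(f)$.
\end{lem}

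\begin{proof}
We have $\tilde{F}_0 = Y$. For $a>0$, the subgroup $\tilde{F}_a = F_a$ is characteristic in $X$ and hence normal in $Y$. So $\tilde{f}$ is a weight with $\mu(\tilde{f}) = \mu(f)$. Suppose $\sum a_i>m(w)$ and let $I = \{i \,:\, a_i>0\}$, which is nonempty. By \eqref{e:mono} we have $\sum_{i \in I}a_i > m(w_I)$, so Lemma \ref{l:words}(iii) gives
\[
w(\tilde{F}_{a_1}, \ldots, \tilde{F}_{a_t}) \leqs w_I(F_{a_i} : i \in I) = 1. \qedhere
\]
\end{proof}

We can now prove the subnormal case of Theorem \ref{t:main2}, in a form which treats all words at once.

\begin{thm}\label{t:sub}
Let $H$ be a subnormal subgroup of index $n$ in a finite group $G$ and let $0<\rho \leqs 1$. Then $G$ has a characteristic subgroup $N$ with $|G:N| \leqs n^{1/\rho}$ which has the following property: if an outer commutator word $w$ of weight $t$ is an $r$-fold law in $H$ with $r \geqs \rho t$, then $w$ is a law in $N$.
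\end{thm}

\begin{proof}
The constant function $1$ is an admissible weight on $H$, because $m(w)=t$ whenever $w$ is not a law in $H$. For this weight, $\mu = \log|H|$. Choose a series $H = H_0 \normeq H_1 \normeq \cdots \normeq H_k = G$ and apply Lemmas \ref{l:inv} and \ref{l:ext} alternately along it, finishing with Lemma \ref{l:inv} for $G$. We obtain an ${\rm Aut}(G)$-invariant admissible weight $f$ on $G$ with $\mu(f) \geqs \log|H|$. In other words,
\[
\int_0^1 \log|G:F_a|\,da \leqs \log n.
\]

Let $N = \{ x \in G \,:\, f(x)>1-\rho\}$. This is the union of the chain of characteristic subgroups $F_a$ with $1-\rho<a \leqs 1$, so it is a characteristic subgroup and
\[
\rho \log|G:N| \leqs \int_{1-\rho}^1 \log|G:F_a|\,da \leqs \log n.
\]
Finally, if $w$ is as in the statement and $y_1, \ldots, y_t \in N$, then
\[
\sum_{i=1}^t f(y_i) > (1-\rho)t \geqs t-r \geqs m(w),
\]
so $w(y_1, \ldots, y_t)=1$ by \eqref{e:adm}.
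\end{proof}

\section{Proof of Theorems \ref{t:main1} and \ref{t:main2}}\label{s:proof2}

To pass to arbitrary subgroups we use the theorem of P\'alfy \cite{Palfy} and Wolf \cite{Wolf}, which states that a soluble primitive permutation group of degree $k>1$ has order at most $24^{-1/3}k^{\kappa}$.

\begin{lem}\label{l:core}
Let $R$ be a finite soluble group and let $U \leqs R$. Then $U$ contains a subnormal subgroup $S$ of $R$ with $|R:S| \leqs |R:U|^{\kappa}$.
\end{lem}

\begin{proof}
Choose a chain $R = U_0 > U_1 > \cdots > U_k = U$ in which each term is maximal in its predecessor, and let $K_i$ be the core of $U_i$ in $U_{i-1}$. Then $U_{i-1}/K_i$ is a soluble primitive group of degree $|U_{i-1}:U_i|$. Put $S_0=R$ and $S_i = S_{i-1} \cap K_i \leqs U_i$. Since $S_{i-1} \leqs U_{i-1}$, we have $S_i \normeq S_{i-1}$ and
\[
|S_{i-1}:S_i| \leqs |U_{i-1}:K_i| \leqs |U_{i-1}:U_i|^{\kappa}.
\]
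Now take $S = S_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main2}]
If $H$ is subnormal, then we apply Theorem \ref{t:sub} with $\rho = r/t$. In general, set
\[
R = R(G), \qquad n_1 = |G:HR|, \qquad n_2 = |R:H \cap R|,
\]
so $n=n_1n_2$. As $HR$ is soluble, \eqref{e:bgp} gives $|G:R| \leqs n_1^{\beta}$. By Lemma \ref{l:core}, $H \cap R$ contains a subnormal subgroup $S$ of $R$ with $|R:S| \leqs n_2^{\kappa}$, and $w$ is an $r$-fold law in $S$. Theorem \ref{t:sub}, applied to $S$ and $R$, provides a characteristic subgroup $N$ of $R$ in which $w$ is a law and $|R:N| \leqs n_2^{\kappa t/r}$. Then $N$ is characteristic in $G$ and
\[
|G:N| \leqs n_1^{\beta}\,n_2^{\kappa t/r}.
\]
The result follows, noting that $n_1=1$ if $G$ is soluble.
\end{proof}

It remains to see how many variables can be deleted from a derived word. For $D,d \geqs 0$, put
\[
s(D,d) = \sum_{i=0}^{d-1}\binom{D}{i},
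\]
so $s(D,0)=0$. The following count uses the recursion familiar from the Sauer--Shelah lemma.

\begin{lem}\label{l:delta}
Let $H$ be a group and let $I$ be a set of more than $s(D,d)$ of the variables of $\delta_D$. Then $(\delta_D)_I(H) \leqs H^{(d)}$. In particular, if $H^{(d)}=1$ and $D \geqs d$, then $\delta_D$ is an $r$-fold law in $H$ for $r = 2^D-s(D,d)$.
\end{lem}

\begin{proof}
We use induction on $D$. The claim is clear if $d=0$, and it is vacuous if $D=0<d$, so assume $D,d \geqs 1$. Write $\delta_D = [u,v]$, where $u$ and $v$ are copies of $\delta_{D-1}$, and let $I = I_1 \cup I_2$ be the corresponding partition. If $|I_1|>s(D-1,d)$, then
\[
(\delta_D)_I(H) \leqs u_{I_1}(H) \leqs H^{(d)}
\]
by Lemma \ref{l:words}(iii) and induction. The same applies if $|I_2|>s(D-1,d)$. Otherwise, the identity $s(D,d) = s(D-1,d)+s(D-1,d-1)$ shows that both $|I_1|$ and $|I_2|$ exceed $s(D-1,d-1)$. Then
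\[
(\delta_D)_I(H) = [u_{I_1}(H),v_{I_2}(H)] \leqs [H^{(d-1)},H^{(d-1)}] = H^{(d)}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main1}]
We apply Theorem \ref{t:main2} to $w = \delta_D$, with $t=2^D$ and $r = 2^D-s(D,d)$. If $D = 2d-1$, then $s(D,d) = 2^{D-1}$ and so $t/r=2$. Since $\beta<2\kappa<13/2$, this proves (ii) and (iii).

For (i), take $D = 2d+u$ with $u = \lceil \sqrt{8d}\,\rceil$. The ratio $2^{-D}s(D,d)$ is the probability of at most $d-1 = D/2-(u+2)/2$ heads in $D$ tosses of a fair coin. By Hoeffding's inequality \cite{Hoeff} and the bound $u^2 \geqs 8d$,
\[
1-\frac{r}{t} \leqs \exp\left(-\frac{(u+2)^2}{2(2d+u)}\right) \leqs \exp(-2).
\]
Therefore $\kappa t/r \leqs \kappa/(1-\exp(-2)) < 3.76 < \beta$ and the proof is complete.
\end{proof}

\begin{rem}\label{r:inf}
The same proofs apply to a subgroup $H$ of finite index in an infinite group $G$, where they produce normal subgroups. Let $K$ be the core of $H$ and consider only subgroups containing $K$ and weights equal to $1$ on $K$. Replace each order $|X|$ by $|X:K|$, take $A_0=B_0=K$ in Lemma \ref{l:mid}, replace ${\rm Aut}(X)$ by the stabiliser of $K$ in ${\rm Aut}(X)$, and define $R$ by $R/K = R(G/K)$. If $G$ is finitely generated, then we may instead take $K \leqs H$ to be characteristic of finite index, and the resulting subgroups are characteristic.
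\end{rem}

\section{Proof of Theorem \ref{t:main3}}\label{s:proof3}

In both constructions, $p$ is a large odd prime and $G = P \rtimes W$, where $P$ is a $p$-group and the order of $W$ does not depend on $p$. The subgroup $H$ is normal in $P$, so it is subnormal in $G$. We will use the following observation.

\begin{lem}\label{l:big}
Suppose every composition factor of the $\mathbb{F}_pW$-module $P/\Phi(P)$ has dimension at least $k$. Then every normal subgroup $N$ of $G$ with $|G:N|<p^k$ contains $P$.
\end{lem}

\begin{proof}
The quotient module $P/(P \cap N)\Phi(P)$ has order less than $p^k$, so it is trivial and $P \cap N = P$.
\end{proof}

\subsection{The exponent $t/r$}\label{ss:cycle}

Let $\Lambda$ be the path algebra over $\mathbb{F}_p$ of an oriented cycle with arrows $\alpha_1, \ldots, \alpha_t$, modulo the paths of length greater than $t$. Thus $\alpha_i\alpha_k \ne 0$ if and only if $k \equiv i+1 \pmod t$, and $\alpha_i^2=0$ since $t \geqs 2$. Let $J$ be the ideal generated by the arrows and set
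\[
P = \la 1+\alpha_1, \ldots, 1+\alpha_t \ra \leqs 1+J.
\]
The group $W = C_2 \wr C_t$ acts on $\Lambda$ by changing the signs of the arrows and rotating the cycle. It preserves $P$ because $1-\alpha_i = (1+\alpha_i)^{-1}$. Since $P$ is generated by $t$ elements and maps onto $J/J^2$, we have $P/\Phi(P) \cong J/J^2$, which is an irreducible $W$-module of dimension $t$.

Number the variables of $w$ from left to right and substitute $x_i = 1+\alpha_i$. Recall that $[1+x,1+y] \equiv 1+xy-yx \pmod{J^{k+l+1}}$ for $x \in J^k$ and $y \in J^l$. By induction, a proper subcommutator of $w$ in the variables $x_a, \ldots, x_b$ takes the value $1+\alpha_a \cdots \alpha_b$ modulo $J^{b-a+2}$. So if $w=[u,v]$ and $u$ has weight $c$, then the value of $w$ is
\[
1+\alpha_1 \cdots \alpha_t - \alpha_{c+1}\cdots \alpha_t\alpha_1 \cdots \alpha_c \ne 1.
\]
By Lemma \ref{l:big}, $w$ is not a law in any normal subgroup of $G$ of index less than $p^t$.

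As $r \leqs t/2$, we can choose $r$ arrows, no two of which are consecutive on the cycle. Let $J_0$ be the ideal generated by the other $t-r$ arrows, so $\dim J/J_0 = r$. A path of length at most $t$ does not repeat an arrow, whence $J_0^{t-r+1}=0$. Therefore $H = P \cap (1+J_0)$ has class at most $t-r$, and $|G:H| \leqs |W|p^r$. If $\lambda<t/r$ and $p$ is large enough, then $|G:H|^{\lambda}<p^t$. This proves Theorem \ref{t:main3}(i).

\subsection{A Lie algebra attached to a tree}\label{ss:tree}

Fix $j \geqs 1$ and set $h=7j$. Let $T_0$ be a path with $2^j$ vertices, rooted at one end. Form $T_{i+1}$ from two copies of $T_i$, its \emph{left} and \emph{right halves}, by joining their roots with an edge, and take the root of the left half as the new root. Let $T=T_h$, which has $2^{8j}$ vertices. We call the copies of $T_0, \ldots, T_h$ arising in this construction \emph{pieces}, and the $2^h$ copies of $T_0$ \emph{blocks}. The \emph{tail} of a block consists of its non-root vertices, numbered $1, \ldots, 2^j-1$ away from the root. There are no edges between distinct tails.

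Assume $p>2^{8j}$. Let $L$ be the $\mathbb{F}_p$-space with a basis element $e_S$ for each nonempty connected set $S$ of vertices of $T$. If $S$ and $S'$ are disjoint and adjacent, then a unique edge joins them, and we define
\[
[e_S,e_{S'}] = \epsilon(S,S')\,e_{S \cup S'},
\]
where $\epsilon(S,S')$ is $1$ if $S$ contains the end of this edge nearer to the root of $T$, and $-1$ otherwise. All other brackets of basis elements are zero.

In the Jacobi identity for $e_{S_1}$, $e_{S_2}$ and $e_{S_3}$, every term vanishes unless the sets are pairwise disjoint with connected union. In that case we may assume $S_2$ is adjacent to $S_1$ and $S_3$, which are not adjacent to each other, and the identity reduces to
\[
\epsilon(S_1,S_2)\epsilon(S_2,S_3)+\epsilon(S_2,S_3)\epsilon(S_2,S_1)=0.
\]
So $L$ is a Lie algebra. It is nilpotent of class less than $p$, and it is generated by the elements $e_u = e_{\{u\}}$ for the vertices $u$ of $T$.

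For a set $I$ of vertices, let $L(I)$ be the ideal spanned by the $e_S$ with $S \cap I \ne \emptyset$. Let $\mathcal{S}_0$ be the family of connected sets meeting $I$, and let $\mathcal{S}_{k+1}$ consist of the unions of two disjoint adjacent members of $\mathcal{S}_k$. Then $L(I)^{(k)}$ is spanned by the $e_S$ with $S \in \mathcal{S}_k$. When $I$ contains every vertex we have $T_i \in \mathcal{S}_{j+i}$, and so
\begin{equation}\label{e:long}
L^{(8j)} \ne 0.
\end{equation}

For any $I$, the family $\mathcal{S}_k$ is closed under taking connected supersets. This follows by induction on $k$, since an edge which splits $S$ also splits every connected superset of $S$. In particular, $\mathcal{S}_{k+1} \subseteq \mathcal{S}_k$. Let ${\rm rk}(S)$ be the largest $k$ with $S \in \mathcal{S}_k$, or $-1$ if $S \cap I = \emptyset$. Clearly $|S| \geqs 2^{{\rm rk}(S)}$. Moreover, for $u \in S$ and $k \geqs -1$,
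\begin{equation}\label{e:hub}
\mbox{if every component of $S \setminus \{u\}$ has rank at most $k$, then ${\rm rk}(S) \leqs k+1$.}
\end{equation}
Indeed, a member of $\mathcal{S}_{k+2}$ is a disjoint union of two members of $\mathcal{S}_{k+1}$, and one of these avoids $u$.

The next lemma shows that we can reduce the derived length by $j$ by removing a random set of tails, in such a way that each tail is very unlikely to be removed.

\begin{lem}\label{l:random}
There is a set $\Omega$ of size $2^{2^h-1}$ and, for each $\omega \in \Omega$, a set $\Delta(\omega)$ of blocks, such that the following hold.
\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[{\rm (i)}] If $I(\omega)$ is the set of vertices of $T$ outside the tails of the blocks in $\Delta(\omega)$, then $L(I(\omega))^{(7j+1)}=0$.
\item[{\rm (ii)}] Each block lies in $\Delta(\omega)$ for at most $\varepsilon|\Omega|$ elements $\omega$, where $\varepsilon = (729/3125)^j$.
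\end{itemize}
\end{lem}

\begin{proof}
Toss a fair coin for each of the $2^h-1$ pieces which are not blocks, and let $\Omega$ be the set of outcomes. Working down from $T$, we give each piece one of the labels $\mathsf{f}_1, \ldots, \mathsf{f}_j$ or $\mathsf{r}_0, \ldots, \mathsf{r}_j$. The piece $T$ is labelled $\mathsf{f}_j$, and the halves of a labelled piece are labelled as follows.
\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[{\rm (a)}] For $\mathsf{f}_k$, the coin of the piece selects one half to receive $\mathsf{r}_{k-1}$, and the other half receives $\mathsf{f}_k$.
\item[{\rm (b)}] For $\mathsf{r}_k$ with $k \geqs 1$, the left half receives $\mathsf{r}_{k-1}$ and the right half receives $\mathsf{f}_k$.
\item[{\rm (c)}] For $\mathsf{r}_0$, both halves receive $\mathsf{r}_0$.
\end{itemize}
Let $\Delta(\omega)$ be the set of blocks whose label is not $\mathsf{r}_0$.

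For (i), we compute ranks with respect to $I(\omega)$. Let $U$ be a piece of type $T_i$ with label $\mathsf{f}_k$ or $\mathsf{r}_k$. We claim that ${\rm rk}(U) \leqs j+i-k$, and that if the label is $\mathsf{r}_k$, then every component of $U$ minus its root has rank at most $j+i-k-1$.

If $k=0$, then this holds because $|U| = 2^{j+i}$. If $k \geqs 1$ and $i=0$, then the tail of $U$ has rank $-1$ and $U$ has rank $0$, which suffices since $k \leqs j$. Now assume $k,i \geqs 1$ and use induction on $i$. The piece $U$ has a half $U'$ labelled $\mathsf{r}_{k-1}$ and a half $U''$ labelled $\mathsf{f}_k$. Let $u$ be the root of $U'$. The components of $U \setminus \{u\}$ are $U''$ and the components of $U' \setminus \{u\}$, and by induction they all have rank at most $j+i-k-1$. So ${\rm rk}(U) \leqs j+i-k$ by \eqref{e:hub}. If $U$ is labelled $\mathsf{r}_k$, then $U'$ is the left half and $u$ is the root of $U$, so the claim is proved. Applying it to $T$ gives ${\rm rk}(T) \leqs h = 7j$, and (i) follows.

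For (ii), define
\[
\psi(\mathsf{r}_0)=0, \qquad \psi(\mathsf{f}_k) = (25/3)^k, \qquad \psi(\mathsf{r}_k) = (5/3)(25/3)^k \qquad (k \geqs 1).
\]
Fix a block and follow the chain of pieces from $T$ down to it. At each step, the conditional expectation of $\psi$ is multiplied by a factor of at most $3/5$. Indeed, in case (a) the factor is at most $\frac{1}{2}(1+\frac{1}{5})$, while in case (b) it is $3/5$ for the right half and at most $3/25$ for the left half. Since $\psi \geqs 1$ on every label other than $\mathsf{r}_0$, the block lies in $\Delta(\omega)$ with probability at most $(25/3)^j(3/5)^{7j} = \varepsilon$.
\end{proof}

\subsection{The coefficient $8/7$}\label{ss:final}

We now take many copies of $L$ which share their tails, so that a group of automorphisms can permute the tails transitively.

For a block $v$, let $\Omega_v = \{ \omega \in \Omega \,:\, v \in \Delta(\omega)\}$. Choose $\Omega_* \subseteq \Omega$ of size $\max_v|\Omega_v| \leqs \varepsilon|\Omega|$. Let $A = {\rm Sym}(\Omega)$, acting on the right, and choose distinct elements $a_v \in A$ with $\Omega_v^{a_v} \subseteq \Omega_*$. This is possible because there are at least $(|\Omega|/2)! \geqs 2^h$ choices for each $a_v$. Fix $\omega_0 \in \Omega$ and put
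\[
Z = \{ g \in A \,:\, \omega_0^g \in \Omega_*\}.
\]
Then $|Z| \leqs \varepsilon|A|$ and
\begin{equation}\label{e:Z}
v \in \Delta(\omega_0^g) \;\; \Longrightarrow \;\; ga_v \in Z.
\end{equation}

For each $g \in A$, take a copy $T(g)$ of $T$ and the corresponding copy $L_g$ of $L$. Colour the vertices of $T(g)$ by giving the root of the block $v$ the colour $(g,v)$, and the $i$-th vertex in the tail of $v$ the colour $(ga_v,i)$. As the $a_v$ are distinct, no colour occurs twice in the same tree. For each colour $(g,\tau)$, where $\tau$ is a block or an integer, let
\[
y_{g,\tau} \in \bigoplus_{g' \in A}L_{g'}
\]
be the sum of the $e_u$ over all vertices $u$ of that colour. Let $\mathfrak{p}$ be the subalgebra generated by these elements. It projects onto each $L_g$, so $\mathfrak{p}^{(8j)} \ne 0$ by \eqref{e:long}.

Let $\mathfrak{h}$ be the ideal of $\mathfrak{p}$ generated by all the $y_{g,\tau}$, except for the $y_{g,i}$ with $g \in Z$ and $i$ an integer. By \eqref{e:Z}, the projection of $\mathfrak{h}$ to $L_g$ lies in the copy of $L(I(\omega_0^g))$. Hence $\mathfrak{h}^{(7j+1)}=0$ by Lemma \ref{l:random}(i).

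Next we bound the codimension of $\mathfrak{h}$. For fixed $g$, the elements $y_{g,i}$ with $1 \leqs i<2^j$ generate a diagonal copy $\mathfrak{b}_g$ of the subalgebra of $L$ supported on one tail. Its dimension is the number of subpaths of a tail, which is less than $4^j/2$. If $g \ne g'$, then $\mathfrak{b}_g$ and $\mathfrak{b}_{g'}$ commute, since in each tree they are supported on different tails. Therefore $\mathfrak{h}+\sum_{g \in Z}\mathfrak{b}_g$ is a subalgebra containing all the generators of $\mathfrak{p}$, and so
\begin{equation}\label{e:codim}
\dim \mathfrak{p}/\mathfrak{h} \leqs \tfrac{1}{2}4^j|Z| \leqs \tfrac{1}{2}\eta|A|, \qquad \eta = 4^j\varepsilon = 0.93312^j.
\end{equation}

An element $c \in A$ acts on $\bigoplus_g L_g$ by mapping $L_g$ to $L_{cg}$, and it sends $y_{g,\tau}$ to $y_{cg,\tau}$. A function $\chi : A \to \{\pm 1\}$ also defines an automorphism: give each vertex of colour $(g,\tau)$ the sign $\chi(g)$, and multiply $e_S$ by the product of the signs of the vertices in $S$. This multiplies $y_{g,\tau}$ by $\chi(g)$. In this way, the regular wreath product $W = C_2 \wr A$ acts on $\mathfrak{p}$. For each $\tau$, the elements $y_{g,\tau}$ with $g \in A$ span an irreducible $W$-module of dimension $|A|$, because they afford distinct characters of the base group and are permuted transitively by $A$. It follows that every composition factor of $\mathfrak{p}/[\mathfrak{p},\mathfrak{p}]$ has dimension $|A|$.

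Since $\mathfrak{p}$ has class less than $p$, the Lazard correspondence (see \cite[Chapter 10]{Khukhro}) turns it into a group $P$ of exponent $p$ on which $W$ acts. Under this correspondence, $\mathfrak{h}$ becomes a normal subgroup $H$ of $P$, derived series are preserved, and $P/\Phi(P) \cong \mathfrak{p}/[\mathfrak{p},\mathfrak{p}]$ as $W$-modules. In particular, $H^{(7j+1)}=1$ and $P^{(8j)} \ne 1$.

Finally, let $G = P \rtimes W$ and take $p$ so large that $|W| \leqs p^{\eta|A|/2}$. Then $|G:H| \leqs p^{\eta|A|}$ by \eqref{e:codim}. For $\lambda = 1.07^j$ we have $\lambda\eta<1$, so a normal subgroup $N$ of index at most $|G:H|^{\lambda}$ has index less than $p^{|A|}$. By Lemma \ref{l:big}, $N$ contains $P$, and thus $N^{(8j)} \ne 1$. This completes the proof of Theorem \ref{t:main3}.

\begin{thebibliography}{99}

\bibitem{BGP}
L. Babai, A.J. Goodman and L. Pyber, \emph{Groups without faithful transitive permutation representations of small degree}, J. Algebra \textbf{195} (1997), 1--29.

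\bibitem{Bay1}
A.A. Baykalov, \emph{Intersection of conjugate solvable subgroups in symmetric groups}, Algebra Logic \textbf{56} (2017), 87--97.

\bibitem{Bay2}
A.A. Baykalov, \emph{Intersection of conjugate solvable subgroups in finite classical groups}, arXiv:1703.00124.

\bibitem{B21}
T.C. Burness, \emph{Base sizes for primitive groups with soluble stabilisers}, Algebra Number Theory \textbf{15} (2021), 1755--1807.

\bibitem{B23}
T.C. Burness, \emph{On soluble subgroups of sporadic groups}, Israel J. Math. \textbf{254} (2023), 313--340.

\bibitem{CD}
A. Chermak and A. Delgado, \emph{A measuring argument for finite groups}, Proc. Amer. Math. Soc. \textbf{107} (1989), 907--914.

\bibitem{Cornut}
C. Cornut, \emph{On Harder--Narasimhan filtrations and their compatibility with tensor products}, arXiv:1703.08047.

\bibitem{Derksen}
H. Derksen, \emph{The $G$-stable rank for tensors}, arXiv:2002.08435.

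\bibitem{Hoeff}
W. Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

\bibitem{Isaacs}
I.M. Isaacs, \emph{Finite group theory}, Graduate Studies in Mathematics, vol. 92, Amer. Math. Soc., 2008.

\bibitem{Kempf}
G.R. Kempf, \emph{Instability in invariant theory}, Ann. of Math. \textbf{108} (1978), 299--316.

\bibitem{Khukhro}
E.I. Khukhro, \emph{$p$-automorphisms of finite $p$-groups}, London Math. Soc. Lecture Note Series, vol. 246, Cambridge University Press, 1998.

\bibitem{KhM}
E.I. Khukhro and N.Yu. Makarenko, \emph{Large characteristic subgroups satisfying multilinear commutator identities}, J. London Math. Soc. \textbf{75} (2007), 635--646.

\bibitem{Kou}
E.I. Khukhro and V.D. Mazurov (eds.), \emph{Unsolved problems in group theory. The Kourovka Notebook}, arXiv:1401.0300.

\bibitem{KlM}
A.A. Klyachko and Yu.B. Melnikova, \emph{A short proof of the Khukhro--Makarenko theorem on large characteristic subgroups with laws}, Sb. Math. \textbf{200} (2009), 661--664.

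\bibitem{Palfy}
P.P. P\'alfy, \emph{A polynomial bound for the orders of primitive solvable groups}, J. Algebra \textbf{77} (1982), 127--137.

\bibitem{Wolf}
T.R. Wolf, \emph{Solvable and nilpotent subgroups of ${\rm GL}(n,q^m)$}, Canad. J. Math. \textbf{34} (1982), 1097--1111.

\bibitem{YYZ}
Q. Yang, Y. Yang and L. Zhong, \emph{Intersections of conjugates of five solvable subgroups}, preprint (2026), arXiv:2612.39620.

\bibitem{Zheng}
S. Zheng, \emph{The optimal exponent in the Babai--Goodman--Pyber theorem}, preprint (2026), arXiv:2611.32149.

\end{thebibliography}

\end{document}
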